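\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\la}{\lessapprox}
\newcommand{\ga}{\gtrapprox}
\newcommand{\x}{\mathbf x}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[The critical exponent for uncentered spherical averages]{The critical exponent for uncentered spherical averages and lacunary maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the maximal function over unit spheres in $\R^d$ whose centers are displaced by a set of Minkowski dimension $s<d-1$, and its lacunary analogue. We determine the critical exponent for the $L^p$-boundedness of both operators for all $s$ when $d\geq7$, and for all $s\notin(2,3)$ when $d=5,6$. It was previously known only for $s\leq1$. The result follows from a sharp $L^q$-estimate for the convolution of a Frostman measure with the surface measure of the sphere.
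\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A set of Lebesgue measure zero can contain almost all of a unit sphere through every point of $\R^d$. Such Nikodym sets for spheres grew out of the Kakeya needle problem for curves. They were constructed by Chang and Cs\"ornyei \cite{CC} in the plane and by Chang, Dosidis and Kim \cite{CDK} in all dimensions. Because of them, a maximal function over unit spheres can be unbounded on every $L^p$, $p<\infty$, once the center may move in a set of dimension $d-1$.

If the center moves in a set of dimension $s<d-1$, the maximal function is bounded for some finite $p$, and the basic problem is to find the exact range. Necessary conditions and sufficient conditions were given in \cite{CDK}. Bhojak, Choudhary, Shrivastava and Shuin \cite{BCSS} extended the sufficient conditions to the lacunary maximal function. The two sets of conditions agree only for $s\leq1$. In this paper we close the gap, up to the endpoint, in all dimensions $d\geq7$, and for all $s\notin(2,3)$ in dimensions five and six.

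\subsection*{Organization of the paper}
\begin{itemize}
\item Section~\ref{S:known} recalls the known results, and Section~\ref{S:main} states ours.
\item In Section~\ref{S:red} we reduce the main theorems to a discretized estimate and prove a new necessary condition.
\item Section~\ref{S:tools} develops the tools for the discretized estimate, which is proved in Sections~\ref{S:high} and \ref{S:circles}.
\end{itemize}

\section{Uncentered spherical averages and maximal functions}\label{S:known}
Let $\sigma$ be the normalized surface measure on $\Sp^{d-1}$. For a compact set $T\subset\R^d$ and $f\in\mathcal S(\R^d)$ put
\[A^u_tf(x)=\int_{\Sp^{d-1}}f(x+t(u+y))\,d\sigma(y),\]
\[A^Tf=\sup_{u\in T}|A^u_1f|,\qquad N^T_{lac}f=\sup_{u\in T,\,k\in\Z}|A^u_{2^k}f|.\]
The set $T$ has \emph{finite $s$-dimensional upper Minkowski content} if, for every $0<r<1/2$, it is covered by $O(r^{-s})$ balls of radius $r$.

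\begin{theorem}[\cite{CDK} for $A^T$, \cite{BCSS} for $N^T_{lac}$]\label{T:old}
Let $d\geq4$ and $0\leq s<d-1$. If $T$ has finite $s$-dimensional upper Minkowski content, then $A^T$ and $N^T_{lac}$ are bounded on $L^p(\R^d)$ for
\[p>1+\min\Big(\frac s{d-1},\frac1{d-s},\frac{d-s}{3(d-s)-2}\Big).\]
\end{theorem}

\begin{prop}[\cite{CDK}, Proposition 1.8]\label{P:old}
Let $d\geq4$. If $A^T$ is bounded on $L^p(\R^d)$ for every such $T$, then
\[p-1\geq\begin{cases}
\frac s{d-1},&0\leq s\leq1,\\[2pt]
\max\big(\frac1{d-1},\frac s{2d-3}\big),&1<s\leq2,\\[2pt]
\max\big(\frac2{2d-3},\frac{s+1-\lceil s\rceil}{d+1-\lceil s\rceil},\frac1{d-\lfloor s\rfloor+1},3-2(d-s)\big),&2<s<d-1.
\end{cases}\]
\end{prop}

As observed in \cite{CDK}, uncentered maximal functions are closely related to spherical averages relative to fractal measures. For earlier work on the latter, see \cite{IKSTU,HKL}.

\section{Main results}\label{S:main}
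\subsection{Results for $A^T$ and $N^T_{lac}$}
For $d\geq5$ define $p_c=p_c(d,s)$ by
\[p_c-1=\begin{cases}
\frac s{d-1},&0\leq s\leq1,\\[2pt]
\max\big(\frac1{d-1},\frac s{2d-3}\big),&1\leq s\leq2,\\[2pt]
\max\big(\frac2{2d-3},\frac{s-1}{2d-4}\big),&2\leq s\leq3,\\[2pt]
\max\big(\frac1{d-\lfloor s\rfloor+1},\frac{s-\lfloor s\rfloor}{d-\lfloor s\rfloor}\big),&3\leq s\leq d-2,\\[2pt]
\max\big(\frac13,3-2(d-s)\big),&d-2\leq s<d-1.
\end{cases}\]
We call $(d,s)$ \emph{admissible} if $0\leq s<d-1$ and either $d\geq7$, or $d\in\{5,6\}$ and $s\notin(2,3)$.

\begin{theorem}\label{T:main}
Let $(d,s)$ be admissible.
\begin{enumerate}[(i)]
\item If $p>p_c$, then $A^T$ and $N^T_{lac}$ are bounded on $L^p(\R^d)$ for every compact $T$ with finite $s$-dimensional upper Minkowski content.
\item If $1\leq p<p_c$, both operators are unbounded on $L^p(\R^d)$ for some such $T$.
\end{enumerate}
\end{theorem}

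\begin{remark}
This improves Theorem~\ref{T:old} for every admissible $s>1$. For example, when $s=d-\frac32$ the range $p>\frac85$ becomes $p>\frac43$. For $3-\frac2{2d-3}<s<3$ the exponent $p_c$ exceeds the bound in Proposition~\ref{P:old}, so the previously known necessary conditions are not sufficient.
\end{remark}

\begin{remark}
We do not treat the endpoint $p=p_c$. We also leave open the critical exponent for $d=3,4$, $s>1$, and for $d=5,6$, $2<s<3$.
\end{remark}

\subsection{Results for spherical averages of measures}
\begin{theorem}\label{T:meas}
Let $(d,s)$ be admissible, $s>1$ and $\alpha=d-s$. Let $\mu$ be a positive measure on the unit ball of $\R^d$ with $\mu(B(x,r))\leq r^\alpha$ for all $x$ and all $0<r\leq1$. Then
\[\|\mu*\sigma\|_q^q\lesssim\|\mu\|\qquad\text{for }1\leq q<\frac{p_c}{p_c-1}.\]
The estimate fails in general for $q>p_c/(p_c-1)$.
\end{theorem}

The proof studies a typical sphere in a worst possible counterexample. A broad--narrow analysis, in the spirit of \cite{BG}, shows that the mass of $\mu$ on this sphere lies near a plane of dimension $k\approx\alpha$. We then compare two such planes through a typical point. If they are far apart, an intersection argument as in C\'ordoba \cite{Co} shows that they carry little mass. If they are close, a localized $L^2$-estimate shows that there are few of them.

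Tangencies obstruct this scheme when $s<3$ and when $s>d-2$. We control them by a higher-dimensional form of Wolff's tangency bound \cite{Wo}, Lemma~\ref{L:tan}. The planes become circles when $s>d-2$, and this case also needs the multilinear Kakeya inequality.

\section{Proof of Theorems \ref{T:main} and \ref{T:meas}: Reduction to a discretized estimate}\label{S:red}
Let $\mathcal M_\delta$ be the set of measures on the unit ball of $\R^d$ with $\mu(B(x,r))\leq r^\alpha$ for $\delta\leq r\leq1$. We use two families of hypersurfaces $\{x\in\R^N:\Phi(x,y)=0\}$, each with an $N$-dimensional parameter $y$.
\begin{itemize}
\item[$(\mathsf S)$] Unit spheres: $N=d$ and $\Phi(x,y)=|x-y|^2-1$.
\item[$(\mathsf H)$] Hyperplanes: $N=d+1$, $y=(\mathbf n,p)\in\Sp^d\times\R$ and $\Phi(x,y)=\mathbf n\cdot x-p$. Here $\mu$ is carried to $\Sp^d$ by stereographic projection, so this family describes spheres of all radii in $\R^d$.
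\end{itemize}
Put $F_\delta(y)=\delta^{-1}\mu\{|\Phi(\cdot,y)|\leq\delta\}$. Let $\Gamma_{\mathsf S}$ and $\Gamma_{\mathsf H}$ be the infima of the $\Gamma\geq0$ such that, for the respective family,
\[\int F_\delta^q\,dy\lesssim\delta^{-\Gamma}\|\mu\|\qquad(0<\delta\leq1,\ \mu\in\mathcal M_\delta).\]

\begin{prop}\label{P:main}
Let $d\geq5$, $\alpha=k-1+a$ with $k$ an integer, and $q=m+1$. Then $\Gamma_{\mathsf S}=0$ in each of the following cases.
\begin{enumerate}[(i)]
\item $3\leq k\leq d-3$, $0\leq a\leq\frac1{k+1}$ and $m=\frac k{1-a}$.
\item $k=d-2\geq5$, $0\leq a\leq\frac2{2k+1}$ and $m=\frac{2k}{2-a}$.
\item $k=d-1$, $0\leq a\leq\frac1k$ and $m=\frac{2k-1}{2-a}$.
\item $k=2$, $a=\frac13$ and $m=3$.
\end{enumerate}
\end{prop}

In each case $m=1/(p_c-1)$ for $s=d-\alpha$. We first show how the theorems follow.

\subsection{Sufficient conditions}
\begin{proof}[Proof of the estimate in Theorem \ref{T:meas}]
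Let $\psi_\delta$ be a Littlewood--Paley kernel at frequency $1/\delta$. The decay of $\widehat\sigma$ gives
\begin{equation}\label{E:L2}
\|\mu*\sigma*\psi_\delta\|_2^2\lesssim\delta^{d-1}\|\mu*\psi_\delta\|_\infty\|\mu\|\lesssim\delta^{\alpha-1}\|\mu\|.
\end{equation}
In the cases of Proposition~\ref{P:main} we also have $\|\mu*\sigma*\psi_\delta\|_{m+1}^{m+1}\lesssim_\epsilon\delta^{-\epsilon}\|\mu\|$. Interpolating with \eqref{E:L2} and summing over dyadic $\delta$ proves the estimate for $2\leq q<m+1$. The case $q=1$ is trivial, and $1<q<2$ follows by H\"older's inequality.

If $1<\alpha<4/3$, then $\delta^{4/3-\alpha}\mu$ satisfies the hypothesis of case (iv). Hence $\|\mu*\sigma*\psi_\delta\|_4^4\lesssim\delta^{3\alpha-4-\epsilon}\|\mu\|$, and interpolation with \eqref{E:L2} gives geometric decay for $2\leq q<1+1/(3-2\alpha)$.

Every remaining admissible $s>1$ lies in an interval on which $p_c$ is constant and whose right endpoint has been treated. This suffices, since the hypothesis on $\mu$ weakens as $s$ increases.
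\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(i)]
By Theorem~\ref{T:old} we may assume $s>1$. Let $E$ be a subset of a unit cube, let $u:E\to T$ be measurable, and let $\mu$ be the image of Lebesgue measure on $E$ under $x\mapsto x+u(x)$. Then $\mu(B(z,r))\leq|B(z,r)-T|\lesssim r^{d-s}$. For $p>p_c$, Theorem~\ref{T:meas} gives
\[\int_E|A_1^{u(x)}f(x)|\,dx\leq\|f\|_p\|\mu*\sigma\|_{p'}\lesssim\|f\|_p|E|^{1/p'}.\]
Since $A^T$ is local, it is of weak type $(p,p)$. By interpolation it is bounded for all $p>p_c$.

For $N^T_{lac}$ we use the bootstrap of Nagel, Stein and Wainger \cite{NSW}, as in \cite{BCSS}. Put $\mathcal A_kf=\sup_{u\in T}|A^u_{2^k}f|$ and $M_jf=\sup_k\mathcal A_k(\psi_{2^{k-j}}*f)$. By \cite[Section 6]{BCSS},
\[N^T_{lac}f\lesssim M_{HL}f+\sum_{j\geq1}M_jf,\qquad\|M_j\|_{L^2\to L^2}\lesssim2^{-j(d-1-s)/2},\]
where $M_{HL}$ is the Hardy--Littlewood maximal function. Fix $p_1\in(p_c,2)$ and suppose that $N^T_{lac}$ is bounded on $L^{p_2}$, where $p_1<p_2\leq2$. The map $(f_k)\mapsto(\mathcal A_kf_k)$ is bounded on $L^{p_1}(\ell^{p_1})$ by scaling, and on $L^{p_2}(\ell^\infty)$ by positivity. It is therefore bounded on $L^{p_3}(\ell^2)$, where $\frac1{p_3}=\frac12+(1-\frac{p_1}2)\frac1{p_2}$. By Littlewood--Paley theory the $M_j$ are uniformly bounded on $L^{p_3}$. Interpolating with the $L^2$-estimate, we find that $N^T_{lac}$ is bounded for $p>p_3$. If we iterate from $p_2=2$, the exponents decrease to $p_1$.
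\end{proof}

\subsection{Necessary conditions}
We have $A^T\leq N^T_{lac}$. So Theorem~\ref{T:main}(ii) follows from Proposition~\ref{P:old} and the next result. By the proof above, it implies the sharpness of Theorem~\ref{T:meas}.

\begin{prop}
Let $d\geq4$ and $2<s<3$. There is a compact $T$ with finite $s$-dimensional upper Minkowski content such that $A^T$ is unbounded on $L^p$ for $p<1+\frac{s-1}{2d-4}$.
\end{prop}
\begin{proof}
Let $C\ni0$ be a self-similar Cantor set of dimension $s-2$ in $[0,1]$, and let $C_\delta$ be its closed $\sqrt\delta$-neighborhood. With $\delta_n=2^{-n^2}$, put
\[T=\bigcup_{n\geq2}\big(C_{\delta_n}\times\{0\}^{d-3}\times(\sqrt{\delta_n}\,\Z)^2\big)\cap\overline B(0,2^{-n}).\]
For $r\leq2^{-n}$ the $n$th piece is covered by $O((2^{-n}/r)^s)$ balls of radius $r$, so $T$ has the required size.

Let $\delta=\delta_n$, and let $f$ be the indicator function of $B^{d-2}(0,10\delta)\times B^2(0,\sqrt\delta)$. Then $f*\sigma\gtrsim\delta^{d-2}$ on $Z=\Sp^{d-3}\times B^2(0,\sqrt\delta)$, and $|Z-T|\gtrsim2^{-ns}\delta^{(3-s)/2}$. Boundedness of $A^T$ on $L^p$ thus gives $2^{-ns}\delta^{(d-2)p+(3-s)/2}\lesssim\delta^{d-1}$. Letting $n\to\infty$, we get $(d-2)(p-1)\geq(s-1)/2$.
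\end{proof}

\section{Extremal configurations}\label{S:tools}
\subsection{A dimension calculus}
The proof of Proposition~\ref{P:main} requires many pigeonholings. We carry them out all at once with Hrushovski's coarse pseudofinite dimension; see \cite{Hr} and \cite[Section 2]{BB}.

We work in a sufficiently saturated nonstandard universe. The language has names for the standard reals, for an infinitesimal $\delta$ and for a measure $\mu$, both chosen below. It also contains a well-ordering, so that choices can be made definably. Exponents, including $\epsilon$, are standard reals. For $r>0$ let $v(r)$ be the standard part of $\log r/\log\delta$. We write $r\la r'$, $r\approx r'$, $r\ll r'$ for $v(r)\geq v(r')$, $v(r)=v(r')$, $v(r)>v(r')$. From now on, lengths and errors are understood up to factors $\approx1$.

For objects $z$ and $c$ put
\[H(z|c)=\inf\{-v(\#X):\ z\in X,\ X\text{ is hyperfinite and definable from }c\}.\]
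Adding parameters cannot increase $H$, and $H(z,z'|c)=H(z|c)+H(z'|z,c)$. Thus $H$ obeys the usual rules for Shannon entropy, and we write $I(z;z'|c)=H(z|c)-H(z|z',c)$. Given any further parameters $e$, a $c$-definable hyperfinite set $X$ has a \emph{generic} element $z$, meaning that $H(z|c,e)=-v(\#X)$.

We say that $c$ \emph{determines} $z$ if $H(z|c)=0$. Geometric objects are recorded only to their natural accuracy, by rounding to a definable net. For instance, a box is recorded up to bounded dilation, and $[x]_t$ denotes the point $x$ to accuracy $\delta^t$. Changing an accuracy by a factor $\approx1$ changes no value of $H$.

The next lemma is the model-theoretic existence of heirs.

\begin{lemma}\label{L:copy}
Given $z,c,e$, there is $z'$ lying in the same $c$-definable sets as $z$, with the following property. If $z'$ lies in a $(c,e)$-definable member of a $c$-definable family of sets, then $z$ lies in a $c$-definable member of that family. In particular, $H(z'|c,e)=H(z|c)$.
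\end{lemma}
\begin{proof}
Otherwise, by saturation, some $c$-definable $X\ni z$ is covered by sets $S_1,\dots,S_n$, where $S_i$ belongs to a $c$-definable family none of whose $c$-definable members contains $z$. The first such cover in the well-ordering is $c$-definable, which is a contradiction. For the last assertion, use the family of all sets of cardinality at most $\delta^{-t}$.
\end{proof}
We call $z'$ an \emph{independent copy of $z$ over $c$}. The parameter $e$ will always consist of the points chosen earlier.

\subsection{The extremal pair}
Suppose that $\Gamma>0$ for one of the two families. Then there are an infinitesimal $\delta$ and $\mu\in\mathcal M_\delta$ with $\int F_\delta^q\ga\delta^{-\Gamma}\|\mu\|$. We pigeonhole the masses of $\delta$-cubes and adjust constants. We may then assume that $\mu$ consists of atoms of equal mass $\approx\delta^{\mathfrak a}$, placed at the points of $\delta^3\Z^d$ in a union of $\delta$-cubes. All parameters $y$ are taken in a $\delta$-net.

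Let $y$ be generic in a dyadic level set of $F_\delta$ that carries a proportion $\approx1$ of the integral. Let $x$ be generic among the atoms in the cubes meeting $\{|\Phi(\cdot,y)|\lesssim\delta\}$. Put
\[J(c)=\mathfrak a-H(x|c),\qquad b=J(y),\qquad D(y'|c)=N-H(y'|c).\]
Thus $I(x;z|c)=J(z,c)-J(c)$. The Frostman condition enters through the following rule:
\begin{equation}\label{E:rule}
J(c)\geq v(\mu(E))\quad\text{if $x\in E$ and $c$ determines $E$.}
\end{equation}
Similarly, $D(y'|c)\geq v(|E|)$ if $c$ determines a union $E$ of $\delta$-balls containing $y'$.

Let $y'$ belong to either family, and let $\Gamma'$ be the exponent of that family. For $0\leq t\leq1$ put $b_t(y')=\lim_{\epsilon\downarrow0}v(\mu\{|\Phi(\cdot,y')|\leq\delta^{t-\epsilon}\})$. Chebyshev's inequality at scale $\delta^t$ gives
\begin{equation}\label{E:cheb}
q(t-b_t(y'))-D(y')+v(\|\mu\|)\leq\Gamma't.
\end{equation}
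By construction, equality holds for $y'=y$ and $t=1$, and $b_1(y)=b$. Comparing the scales $\delta^t$ and $\delta$ at $y$, we get
\begin{equation}\label{E:heavy}
b_t(y)\geq b-(1-\Gamma/q)(1-t).
\end{equation}
Since $H(y)=H(y|x)+b-J(\emptyset)$ and $J(\emptyset)\geq v(\|\mu\|)$, we also get
\begin{equation}\label{E:goal}
\Gamma\leq m(1-b)+H(y|x)-(N-1).
\end{equation}
Our goal is to show that the right side of \eqref{E:goal} is not positive.

Let $x_0=x$, and let $x_1,x_2,\dots$ be successive independent copies of $x$ over $y$.

\begin{lemma}\label{L:hull}
There is a box $W\subset\R^N$, with sides $w_1\geq\dots\geq w_N$ and $w_d\ga\delta$, that has the following properties.
\begin{enumerate}[(i)]
\item For each $\epsilon>0$, some $y$-definable convex body containing every $x_i$ agrees with $W$ up to dilation by $\delta^{-\epsilon}$.
\item If $\Lambda$ is an affine map definable from $y,x_0,\dots,x_{i-1}$, then $|\Lambda(x_i)|\approx\max_W|\Lambda|$.
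\end{enumerate}
\end{lemma}
\begin{proof}
The $y$-definable convex sets $U\ni x$ are closed under intersection. Since $x$ is generic, each contains a proportion $\approx1$ of the atoms of some cube. Hence $v_*=\sup v(|U|)$ is finite, and the $d$ largest widths of each $U$ are $\ga\delta$. Take a decreasing sequence with $v(|U_n|)\to v_*$. Saturation gives a convex body in $\bigcap U_n$ of volume $\approx\delta^{v_*}$. Let $W$ be a comparable box. Then (i) holds. If (ii) failed, $x_i$ would lie in a convex set of volume $\ll\delta^{v_*}$ definable from the earlier points. By Lemma~\ref{L:copy}, this contradicts the definition of $v_*$.
\end{proof}

By (i), an object $P$ constructed from $y$ and $W$ is determined by $y$, and $H(x_i|P)$ does not depend on $i$. By (ii), applied to one variable at a time, a multi-affine expression in distinct $x_i$ with coefficients depending on $y$ and $W$ is $\approx$ its maximum over $W$. In particular, any $j+1$ of the $x_i$ span a simplex of $j$-volume $\approx w_1\cdots w_j$, and $W$ lies within $w_{j+1}$ of a dilate of this simplex by a factor $\approx1$.

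\subsection{Comparison with a coarser scale}
\begin{lemma}\label{L:comp}
Write $q=j+\theta$ with $j$ an integer and $0\leq\theta\leq1$. Let $\x$ consist of $j$ of the points $x_1,x_2,\dots$, and let $0\leq\lambda\leq1$. If $y'$ belongs to either family and $|\Phi(\cdot,y')|\la\delta^{1-\lambda}$ at $x$ and at the points of $\x$, then
\[\Gamma-(1-\lambda)\Gamma'\leq\theta\big(\lambda-b+J(y')\big)+j\lambda-D(y|\x)+D(y'|\x).\]
\end{lemma}
\begin{proof}
Put $t=1-\lambda$. We have $D(y')=D(y'|\x)-H(\x)+H(\x|y')$ and $H(\x|y')\leq j(\mathfrak a-b_t(y'))$. So \eqref{E:cheb} gives
\begin{equation}\label{E:moment}
\Gamma't\geq\theta(t-b_t(y'))+jt-D(y'|\x)+H(\x)-j\mathfrak a+v(\|\mu\|).
\end{equation}
Equality holds for $y'=y$ and $t=1$, because the $x_i$ are independent over $y$. Subtract, and use $b_t(y')\leq J(y')$.
\end{proof}

\begin{lemma}\label{L:flat}
In cases (i) and (iv) of Proposition~\ref{P:main} we have $\Gamma_{\mathsf S}\leq\Gamma_{\mathsf H}$. Moreover, an extremal pair for $(\mathsf H)$ has $w_{k+1}\approx\delta$.
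\end{lemma}
\begin{proof}
Take an extremal pair for either family. Let $j=k+1$, $\x=(x_1,\dots,x_{k+1})$ and $\delta^{1-\lambda}\approx w_{k+1}$. For $i\leq k+1$, the hypersurfaces passing within $\delta$ of $i+1$ of our points have measure $\la V_i=\delta^{i+1}/(w_1\cdots w_i)$. For hyperplanes this is linear algebra. For spheres, the differences of the equations are $i$ linear conditions on $y$. The other $d-i\geq2$ coordinates then lie in a shell of measure $O(\delta)$. With $I=I(x;y|\x)=b-J(\x)$, it follows that
\[D(y|\x)\geq v(V_k),\qquad D(y|\x)=D(y|\x,x)-I\geq v(V_k)+\lambda-I.\]

Let $y'$ be a generic hyperplane passing within $\delta^{1-\lambda}$ of the points of $\x$, viewed on $\Sp^d$. In the case $(\mathsf S)$, passing to $\Sp^d$ does not change the widths $w_i$. Indeed, $|x|^2$ is affine up to $O(\delta)$ near the sphere centered at $y$, and stereographic projection is the lift $x\mapsto(x,|x|^2)$ followed by a projective map. Hence $y'$ passes within $\delta^{1-\lambda}$ of $x$, and $D(y'|\x)=v(V_k)-j\lambda$. Also $J(y')\leq J(y',\x)=J(\x)$. Lemma~\ref{L:comp} gives
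\[\Gamma-(1-\lambda)\Gamma_{\mathsf H}\leq\theta(\lambda-I)-(\lambda-I)_+\leq0,\]
and both assertions follow.
\end{proof}

\subsection{A localized $L^2$-estimate}
The following is a high--low argument; compare \cite{GSW}.

\begin{lemma}\label{L:L2}
For $0\leq\kappa\leq1$ we have
\[H(y|x)\leq H([y]_{1-\kappa}|x)+(N-1)\kappa-H([x]_\kappa|y).\]
\end{lemma}
\begin{proof}
Let $c=[y]_{1-\kappa}$. Tile a neighborhood of the hypersurface given by $c$ with cells of size $\delta\times\delta^\kappa\times\dots\times\delta^\kappa$ that follow the level sets of $\Phi(\cdot,c)$. For $y'$ within $\delta^{1-\kappa}$ of $c$, the function $\Phi(\cdot,y')$ varies by $O(\delta)$ on each cell. Let $\mathfrak m$ be the mass of the cell containing $x$. At most $\approx\delta^b/\mathfrak m$ cells of this mass meet $\{|\Phi(\cdot,y)|\lesssim\delta\}$. Therefore
\[H([x]_\kappa|y)\leq v(\mathfrak m)-b.\]
Since $H(y|x,c)=H(y|c)-b+J(c)$, it is enough to prove
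\begin{equation}\label{E:hl}
H(y|c)\leq2b-J(c)-v(\mathfrak m)+(N-1)\kappa.
\end{equation}

Choose a $c$-definable set $X\ni x$ with $\mu(X)\leq\delta^{J(c)-\epsilon}$ that meets only cells of mass at most $\delta^{v(\mathfrak m)-\epsilon}$. Let $g$ be the function obtained by averaging $\mu|_X$ over each cell. Then
\[\|g\|_2^2\lesssim\delta^{J(c)+v(\mathfrak m)-1-(N-1)\kappa-2\epsilon}.\]
Let $Y$ be the set of $y'$ within $\delta^{1-\kappa}$ of $c$ such that
\[\mu(X\cap\{|\Phi(\cdot,y')|\leq C\delta\})\geq\delta^{b+\epsilon},\qquad\mu\{|\Phi(\cdot,y')|\leq\Delta\}\leq\delta^{b-\epsilon}(\Delta/\delta)^{1-\Gamma/q}\]
for all $\delta\leq\Delta\leq1$. This set is $c$-definable. It contains $y$, by $J(y,c)=b$ and \eqref{E:heavy}.

Let $\varphi\geq0$ be a smooth bump equal to $1$ on a large interval. Let $\chi$ be a Schwartz function with $\widehat\chi=1$ near $0$. Write $\varphi_\delta,\chi_\Delta$ for the $L^1$-normalized dilates, and take $\Delta=\delta^{1-3q\epsilon/\Gamma}$. Put
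\[\mathcal Rg(y')=\int g(x')\,(\varphi_\delta-\varphi_\delta*\chi_\Delta)(\Phi(x',y'))\,dx'.\]
On the $\delta$-neighborhood of $Y$ the first term is $\gtrsim\delta^{b-1+\epsilon}$ and the second is $O(\delta^{b-1+2\epsilon})$. The function $\Phi$ has nonvanishing rotational curvature, and only frequencies $\gtrsim1/\Delta$ occur. So $\mathcal R$ has local $L^2$-norm $O(\Delta^{(N-1)/2})$; see \cite[Chapter XI, \S3]{St}. Hence $\#Y\,\delta^{N+2(b-1+\epsilon)}\lesssim\Delta^{N-1}\|g\|_2^2$. Letting $\epsilon\to0$ gives \eqref{E:hl}.
\end{proof}

\subsection{A tangency lemma}
For $n=2$ the next lemma is a form of Wolff's bound with exponent $3/2$ \cite{Wo}. The proof lifts curves to jet space, as in \cite{ESZ,Za}, and bisects boxes by a polynomial, as in \cite{Gu}.

\begin{lemma}\label{L:tan}
Let $n\geq2$ and $0<\eta\leq1$. Let $g_1,\dots,g_n$ be algebraic maps of standard degree from an interval to $\R^{n-1}$, with $C^3$-norms $\la1$. Let $u_0$ lie in the interval, at distance $\approx1$ from its ends. Suppose that
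\[|g_i(u_0)-z_0|\la\eta^2,\quad|g_i'(u_0)-p_0|\la\eta,\quad\big|\det\big(g_i''(u_0)-g_n''(u_0)\big)_{i<n}\big|\approx1,\]
and let
\[B=\{(u,z,p)\in\R^{2n-1}:|u-u_0|\leq\eta,\ |z-z_0-(u-u_0)p_0|\leq\eta^2,\ |p-p_0|\leq\eta\}.\]
Then $\min_iH(B|g_i,c)\leq H(B|c)/(2n-1)$ for every $c$.
\end{lemma}
\begin{proof}
We may assume $\eta\ll1$. Let $L=\delta^{-\epsilon}$, and take a $c$-definable family $\mathcal B\ni B$ of at most $L\delta^{-H(B|c)}$ boxes. By the polynomial ham sandwich theorem, a nonzero $c$-definable polynomial $Q$ of degree $\lesssim(\#\mathcal B)^{1/(2n-1)}$ bisects all of them. For $\zeta=(\zeta_1,\zeta_2)\in\R^{2n-2}$ with $|\zeta|\leq L$, consider the curves
\[u\mapsto\big(u,\ g_i(u)+\eta^2\zeta_1,\ g_i'(u)+\eta\zeta_2\big).\]
Call an interval of length $4\eta$ with ends in $\eta\Z$ \emph{cut for $g_i$} if $Q$ changes sign on the curve over this interval for a set of $\zeta$ of measure at least $1/L$. By B\'ezout's theorem, $O(L^{2n}\deg Q)$ intervals are cut for $g_i$. Given $g_i$, the box $B$ is determined by an interval containing its base. So it suffices to show that this interval is cut for some $g_i$.

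Suppose it is not. Rescale $B$ to unit size. The curves become $u\mapsto(u,\zeta+G_i(u))$, $|u|\leq1$, where $G_i=(\bar g_i,\bar g_i')$, $|G_i|\la1$ and $|\bar g_i''-g_i''(u_0)|\la\eta$. Put
\[\chi(\zeta)=\operatorname{sgn}Q(0,\zeta),\qquad\tau_i(u)=(G_i-G_n)(u)-(G_i-G_n)(0).\]
Follow a translate of $G_i$ from $0$ to $u$, and then a translate of $G_n$ back to $0$. This shows that $\chi(\zeta+\tau_i(u))=\chi(\zeta)$ for all $|\zeta|\leq L/2$ outside a set of measure $2/L$.

By hypothesis, the $2n-2$ vectors $\tau_i'(0),\tau_i'(1/2)$, $i<n$, have determinant $\approx1$. By the inverse function theorem, the sums $\sum_{i<n}(\tau_i(u_i)+\tau_i(u_i'))$ fill a ball of radius $\approx1$. So every vector of length $\la1$ is a signed sum of $\la1$ vectors $\tau_i(u)$. It follows that, on any ball of radius $\approx1$ about the origin, $\chi$ is constant outside a set of measure $\la1/L$. Following $G_n$ once more, we see that the same holds for $\operatorname{sgn}Q$ on the box. But $Q$ bisects the box.
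\end{proof}

\section{Proof of Proposition \ref{P:main}: The cases $k\geq3$}\label{S:high}
By Lemma~\ref{L:flat}, we may work with the family $(\mathsf H)$ in case (i). In cases (ii) and (iii) we work with $(\mathsf S)$. Assume $\Gamma>0$, and take an extremal pair.

\subsection{Concentration near a plane}
\begin{lemma}\label{L:plane}
There are $t\in[\frac12,1]$ and a $k$-plane $\Pi$ with $J(y,\Pi)=b$ and $\dist(x,\Pi)\la\delta^t$, such that the following holds. In case (i), $t=1$ and $\Pi$ lies in the hyperplane $y$. In cases (ii) and (iii), $\dist(y,\Pi)\la\delta^{1-t}$. In case (iii), $t=\frac12$.
\end{lemma}
\begin{proof}
In every case $\Pi$ will be defined from $y,W,x_1,x_2,\dots$, so that $J(y,\Pi)=b$. In case (i), take a $k$-plane in the hyperplane $y$ containing the projections of $x_1,\dots,x_{k+1}$, and use Lemma~\ref{L:flat}.

In the other two cases $q=d-1+\theta$, where $0\leq\theta\leq1$, and $\theta\leq\frac12$ in case (ii).

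\smallskip\noindent\textbf{Step 1: normalization.}
Let $\rho=w_{d-1}$. Let $W^+$ be $W$ with its last side increased to $\rho$, and let $l_i$ be the sides of $W^+$. Use coordinates centered at $W^+$ along its axes. A bar denotes division of the $i$th coordinate by $l_i$. Put
\[h=\rho(1+|\bar y|),\qquad\bar\delta=\frac\delta{h\rho},\qquad\ell=\frac\rho h(1,\bar y),\qquad\nu_i=(1,\bar x_i).\]
Then $\rho\leq h\la1$ and $|\ell|\sim1$. For a center $y'$, the function $(\Phi(\cdot,y')-\Phi(\cdot,y))/(h\rho)$ is affine in $\bar x$. Write it as $Z\cdot(1,\bar x)$ with $Z=(Z_0,\dots,Z_d)$. A direct computation shows that $y'\mapsto Z$ identifies $\R^d$ with the quadric
\[\mathcal Q:\quad\ell\cdot Z=Q(Z):=\frac14\sum_{i=1}^d(\rho/l_i)^2Z_i^2.\]
Up to a translation in $Z$, this identification depends only on $W^+$. The quadric is smooth on a ball of radius $\sim1$ about $0$, where $dy'$ is comparable to a constant multiple of surface measure. For $\Delta\geq\delta$, the condition $|\Phi(x_i,y')|\la\Delta$ becomes $|\nu_i\cdot Z|\la\Delta/(h\rho)$.

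By Lemma~\ref{L:hull}, any $d$ of the $\nu_i$ have wedge product of size $\approx1$. Hence some $d-1$ of them, and therefore any $d-1$, have wedge product $\approx1$ with $\ell$. Let $\vartheta=|\det(\ell,\nu_1,\dots,\nu_d)|$. Up to $\approx$, it does not depend on which $d$ points we use.

If $\vartheta\ll1$, there is a unit vector $e\perp\ell$ with $|e\cdot(1,\bar x')|\la\vartheta$ for all $x'\in W$. It is unique up to sign and an error $\vartheta$. The box $W$ has unit size in the first $d-2$ barred coordinates, so
\begin{equation}\label{E:e}
|e_{d-1}|+|e_d|\approx1,\qquad Q(e)\approx1.
\end{equation}

\smallskip\noindent\textbf{Step 2: a consequence of extremality.}
Let $\x$ consist of $d-1$ of the points $x_1,x_2,\dots$. These points determine $W^+$. Let $P\ni y$ be a set of centers constructed from $y$ and $W$, and recorded together with $W^+$. Suppose that $\x$ and any point of $P$ determine $P$. Suppose also that $|\Phi(x_i,y')|\la\delta^{1-\lambda}$ for all $i$ and all $y'\in P$, where $\lambda>0$. Put
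\[I=I(x;y|P)=b-J(P),\qquad E=D(y|\x,P)-v(|P|)-(d-1)\lambda.\]
For generic $y'\in P$ we have $J(y')\leq J(P)$ and $D(y'|\x)=v(|P|)-H(P|\x)$. Also $D(y|\x)=D(y|\x,P)-H(P|\x)$. Lemma~\ref{L:comp} therefore gives
\begin{equation}\label{E:thick}
0<\Gamma\lambda\leq\theta(\lambda-I)-E.
\end{equation}

\smallskip\noindent\textbf{Step 3: we have $\vartheta^2\la\bar\delta$.}
Otherwise choose $\lambda>0$ with $\bar\Delta=\delta^{-\lambda}\bar\delta\ll\vartheta^2$. Let $P$ be the part of $\mathcal Q$ lying over the tube $\{Z\in\ell^\perp:|\nu_i\cdot Z|\leq\bar\Delta,\ 0\leq i<d\}$. This tube has radius $\bar\Delta$ and length $\bar\Delta/\vartheta$. Over it, $\mathcal Q$ is within $(\bar\Delta/\vartheta)^2\ll\bar\Delta$ of $\ell^\perp$, and its normal turns by $\bar\Delta/\vartheta\ll\vartheta$.

So $P$ is the $\bar\Delta$-neighborhood of an arc of the curve in which the $d-1$ unit spheres centered at $\x$ meet, and Step 2 applies. Moreover, the functions $\nu_i\cdot Z$ belonging to $\x$ and $x$ are coordinates on $P$ with essentially constant Jacobian. Each of these points confines its coordinate to a proportion $\delta^\lambda$ of its range. Using $\x$ alone gives $E\geq0$. Using $x$ as well gives $E\geq\lambda-I(x;y|\x,P)\geq\lambda-I$. This contradicts \eqref{E:thick}.

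\smallskip\noindent\textbf{Step 4: if $\theta\leq\frac12$, then $\bar\delta\ga1$.}
Suppose that $\lambda=v(\bar\delta)>0$, and put $\eta=\bar\delta^{1/2}$. By Step 3, $\vartheta\la\eta$. Let $P$ be a small ball of radius $\approx1$ in $\mathcal Q$ about $y$. Step 2 applies, and $E\geq0$ as before.

For $1\leq i\leq d$, let $\gamma_i\subset P$ be the curve defined by $\Phi(x_l,\cdot)=0$ for all $1\leq l\leq d$ with $l\neq i$. It passes within $\eta^2$ of $y$, in a direction within $\eta$ of $e$. Parametrize it by $u=e_*\cdot Z$, where $e_*$ is $e$ rounded to a sufficiently fine accuracy $\approx1$. Differentiating the equations twice near $y$, we get
\[e_*\cdot\gamma_i''=0,\qquad\nu_l\cdot\gamma_i''=0\quad(l\neq i),\qquad|\ell\cdot\gamma_i''-2Q(\gamma_i')|\la\eta.\]
By \eqref{E:e}, the $\gamma_i''$ are multiples, of size $\approx1$, of the basis of $e_*^\perp$ dual to $\nu_1,\dots,\nu_d$. They have the same $\ell$-component up to an error $\eta$. Their differences thus lie within $\eta$ of $\ell^\perp$ and have wedge product $\approx1$. Hence Lemma~\ref{L:tan} applies, with $n=d$, in a chart of $P$. Its box $B$ is given by $y$ and $e$, so $y$ determines $B$.

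Let $i$ be the index given by that lemma for $c=P$, and let $\x=(x_l)_{1\leq l\leq d,\,l\neq i}$. Then $(2d-1)H(B|\x,P)\leq H(B|P)$. Since the $x_l$ are independent over $y$, this gives
\[(2d-2)H(B|\x,P)\leq I(B;\x|P)\leq I(y;\x|P)\leq(d-1)I.\]
The box $B$ confines $y$ to a proportion $\eta^{2d-1}$ of $P$. Therefore
\[E\geq(d-\tfrac12)\lambda-\tfrac12I-(d-1)\lambda=\tfrac12(\lambda-I).\]
Together with $E\geq0$, this contradicts \eqref{E:thick}.

\smallskip\noindent\textbf{Step 5: conclusion.}
Let $\Pi_0$ be the plane of the first $d-2$ axes of $W^+$. Then $\dist(x,\Pi_0)\la\rho$ and $\dist(y,\Pi_0)\leq h$. In case (ii), Step 4 gives $\rho^2\leq h\rho\la\delta$. So we may take $\Pi=\Pi_0$ and $t=v(\rho)$.

In case (iii), Step 3 gives $\vartheta\rho\la\delta^{1/2}$. If $\vartheta\approx1$, take a hyperplane through $\Pi_0$ and $y$. If $\vartheta\ll1$, take the zero set of $x'\mapsto e\cdot(1,\bar x')$. This function vanishes at $y$, is $\la\vartheta$ at $x$, and has gradient $\approx1/\rho$ by \eqref{E:e}.
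\end{proof}

\subsection{Two planes through a point}
Write $U^\Delta$ for the $\Delta$-neighborhood of $U$. Let $S\subset\R^N$ be a unit sphere, and let $U$ be a box in a $k$-plane with sides $l_1\geq\dots\geq l_k\geq\Delta\geq\delta$. A $2$-plane meets $S^\Delta$ in area $O(\Delta)$. Slicing parallel to the two longest sides and covering by $\Delta$-balls, we obtain
\begin{equation}\label{E:mass}
\mu(U^\Delta\cap S^\Delta)\lesssim l_3\cdots l_k\,\Delta^a.
\end{equation}

Take $\Pi$ and $t$ from Lemma~\ref{L:plane}, and put $\rho=\delta^t$ and $\beta=b-at$. Let $S=\Sp^d$ in case (i), and $S=y+\Sp^{d-1}$ otherwise. Let $R\approx\delta^\varrho$ be the larger of $\rho^{1/2}$ and the radius of $S\cap\Pi$. The set $\Pi^\rho\cap S^\rho$ projects into a shell in $\Pi$ of radius $R$ and thickness $\rho/R$. So its part in a ball of radius $l\geq\rho$ has mass $\lesssim l^{k-1}\rho^a/R$. A ball of radius $l\leq\rho$ has mass at most $l^{k-1}l^a$. By \eqref{E:rule}, for $0\leq u\leq1$,
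\begin{equation}\label{E:spread}
H([x]_u|y)\geq J([x]_u,y,\Pi)-b\geq(k-1)u+a(u-t)_+-\beta-\varrho.
\end{equation}

Let $z'=(y',\Pi')$ be an independent copy of $z=(y,\Pi)$ over $x$. Let $\phi$ be the largest angle between $\Pi$ and $\Pi'$. In cases (ii) and (iii), let $h=\delta/\rho$ and let $\xi$ be the length of the component of $y-y'$ along $\Pi$. In case (i) put $\xi=0$. Define
\[K=\min\Big(\frac1\rho,\ 1+\frac\phi\rho+\frac\xi{\delta+\rho\phi}\Big)\approx\delta^{-\kappa}.\]

\begin{lemma}\label{L:cor}
We have $2\beta\geq(1-a)\kappa+\varrho$.
\end{lemma}
\begin{proof}
Since $x$ is within $\rho$ of both planes, its projection to $\Pi$ lies in a slab of width $\rho/\phi$. For unit spheres we also have $2x\cdot(y-y')=|y|^2-|y'|^2+O(\delta)$, and the component of $y-y'$ normal to $\Pi$ is $\la h+\phi$. This confines the projection of $x$ to a slab of width $(\delta+\rho\phi)/\xi$. So in every case $z$ and $z'$ give a slab of width $1/K$. As $k\geq3$, \eqref{E:mass} yields $J(z,z')\geq\kappa+at$.

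Let $c$ consist of $[x]_\varrho$, the plane $\Pi$, and the restriction to $\Pi$ of the equation of $S$, the last two to accuracy $K\rho$. Since $\phi,\xi\la K\rho$, each of $z$ and $z'$ determines $c$. Moreover, $c$ confines $x$ to a set of mass $\la R(K\rho)^a$. This follows from \eqref{E:mass} if $R\geq K\rho$, and from the bound $R^\alpha$ otherwise. So $J(c)\geq\varrho+a(t-\kappa)$. Finally, by independence over $x$,
\[J(z,z')-b=H(z'|z)-H(z'|x)\leq H(z'|c)-H(z'|x,c)=b-J(c).\qedhere\]
\end{proof}

\textbf{Proof of case (i):} The hyperplane $y'$ contains $\Pi$ up to an error $K\delta$. Hence $H([y]_{1-\kappa}|x)=H([y']_{1-\kappa}|x,z)\leq(d-k)(1-\kappa)$. Lemma~\ref{L:L2} and \eqref{E:spread} with $u=\kappa$ give $H(y|x)\leq d-k+\kappa+\beta+\varrho$. Since $m(1-a)=k$, inequality \eqref{E:goal} becomes
\[\Gamma\leq\kappa+\varrho-(m-1)\beta.\]
Here $(m-1)(1-a)=k-1+a\geq2$. So Lemma~\ref{L:cor} gives $\Gamma\leq0$, a contradiction.

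\smallskip
\textbf{Proof of cases (ii) and (iii):} Given $x$ and $z$, the component of $y'-x$ along $\Pi$ is known up to $K\rho(h+K\rho)$. Since $|y'-x|=1+O(\delta)$, the squared length of the normal component is known to the same accuracy. That component has length $\la h+K\rho$ and lies in a space of dimension at most two. So $y'$ lies in one of $\la1+h/(K\rho)$ known balls of radius $K\rho$. With $u=1-t+\kappa$, this says that $H([y]_{1-u}|x)\leq(t-u)_+$. Lemma~\ref{L:L2} and \eqref{E:spread} now give
\begin{equation}\label{E:last}
H(y|x)\leq(t-u)_++(d-k)u-a(u-t)_++\beta+\varrho.
\end{equation}

In case (ii) we have $u-t\leq\kappa$, so the right side is at most $1+(2-a)\kappa+\beta+\varrho$. Since $m(1-at)\leq k$, \eqref{E:goal} gives
\[\Gamma\leq(2-a)\kappa+\varrho-(m-1)\beta.\]
By Lemma~\ref{L:cor}, this is nonpositive provided $(m-1)(1-a)\geq2(2-a)$. That condition reads $(k-1+\frac a2)(1-a)\geq(2-a)^2$, and it holds for $k\geq5$ and $a\leq\frac13$. This is the only place where we need $d\geq7$.

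In case (iii), the right side of \eqref{E:last} is $\frac12+(1-a)\kappa+\beta+\varrho$, and $m(1-\frac a2)=k-\frac12$. Hence $\Gamma\leq(1-a)\kappa+\varrho-(m-1)\beta$. This is nonpositive by Lemma~\ref{L:cor}, because $m\geq3$. \qed

\section{Proof of Proposition \ref{P:main}: The case $k=2$}\label{S:circles}
Now $\alpha=\frac43$ and $q=4$. By Lemma~\ref{L:flat}, we may assume that $\Gamma=\Gamma_{\mathsf H}>0$ and take an extremal pair for $(\mathsf H)$. Then $w_3\approx\delta$. Put
\[r=w_1\approx\delta^\omega,\qquad\beta=b-\omega-\tfrac13.\]
We use repeatedly that the $\Delta$-neighborhood of an arc of length $l\geq\Delta\geq\delta$ has mass $\lesssim l\Delta^{1/3}$.

\subsection{Two preliminary estimates}
\begin{lemma}\label{L:radius}
We have $w_2\approx r^2$. Equivalently, the circle through $x_0,x_1,x_2$ has radius $\approx1$.
\end{lemma}
\begin{proof}
The radius is $\approx r^2/w_2$ and is at most $1$. Suppose that $r^2\ll Rw_2$, where $R=\delta^\epsilon$ and $\epsilon>0$ is small. Expand $\int F_\delta^4=\int\mathcal K_\delta\,d\mu^4$. For a quadruple whose convex hull has widths $w_1',w_2',w_3'$, we have $\mathcal K_\delta\sim\prod_i(w_i'+\delta)^{-1}$. By the equality case of \eqref{E:moment} with $j=4$, the quadruples with $w_i'\approx w_i$ contribute $\ga\delta^{-\Gamma}\|\mu\|$.

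View these quadruples in $\R^d$. Each lies in one of a boundedly overlapping family of balls of radius $R$. Dilate this ball by $1/R$. Widths may be computed on the paraboloid $(x,|x|^2)$, with the origin at one of the four points. The last coordinate is $O(r^2)$ and is multiplied by $R^{-2}$, while the others are multiplied by $R^{-1}$. So the new widths are $\la r/R$, $w_2/R$ and $\delta/R^2$.

Put $\hat\delta=\min(w_2/R,\delta/R^2)\ga\delta/R$. Then $\mathcal K_\delta$ is $\la R^{-4}$ times the kernel $\mathcal K_{\hat\delta}$ of the dilated quadruple. The dilate of the restriction of $R^{-4/3}\mu$ to the ball lies in $\mathcal M_{\hat\delta}$. Summing over the balls, we bound the contribution by
\[R^{-4}R^{16/3}\hat\delta^{-\Gamma}R^{-4/3}\|\mu\|\ll\delta^{-\Gamma}\|\mu\|,\]
which is a contradiction.
\end{proof}

\begin{lemma}\label{L:inv}
We have $H(y|x,x_1)\leq d-2+3\omega+\beta$.
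\end{lemma}
\begin{proof}
We repeat the proof of \eqref{E:hl} with $c=x_1$, after projecting radially from $x_1$. Restrict $\mu$ to the points $x'$ with $\delta^\epsilon r\leq|x'-x_1|\leq\delta^{-\epsilon}r$, and push it forward by $x'\mapsto\xi=(x'-x_1)/|x'-x_1|$. Let $\mathbf n$ be the unit normal of $y$. For $\Delta\geq\delta$, the condition $|\Phi(x',y)|\la\Delta$ becomes $|\xi\cdot\mathbf n|\la\Delta/r$.

The function $\xi\cdot\mathbf n$ on $\Sp^d\times\Sp^d$ has nonvanishing rotational curvature, and $J(y,x_1)=b$. So that proof applies with $N=d$ and with $\delta/r$ in place of $\delta$. The cells are caps of radius $\delta/r$. Since $x'=x_1-2(\xi\cdot x_1)\xi$, the preimage of a cap lies in a tube of length $\delta/r$ and radius $\delta$. Thus $v(\mathfrak m)\geq\frac43-\omega$, and we obtain
\[H([\mathbf n]_{1-\omega}|x_1)\leq2b-J(x_1)-(\tfrac43-\omega)+(d-1)(1-\omega).\]
To conclude, use $H(y|x_1)\leq H([\mathbf n]_{1-\omega}|x_1)+d\omega$ and $H(y|x,x_1)=H(y|x_1)-b+J(x_1)$.
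\end{proof}

\subsection{Two circles through a point}
By Lemma~\ref{L:radius}, $W\cap\Sp^d$ is comparable to the $\delta$-neighborhood of an arc $A$ of length $r$ on the circle through $x_0,x_1,x_2$. For $\Delta\geq\delta$, let $A_\Delta$ denote this arc to accuracy $\Delta$. It is determined by $y$.

Take an independent copy of $(y,x_1,x_2)$ over $x$, with hyperplane $y'$ and arc $A'$. Let $e,e'$ be the unit tangents and $\mathbf k,\mathbf k'$ the curvature vectors of the two circles at $x$. Define
\[\rho=\delta+r|e-e'|+r^2|\mathbf k-\mathbf k'|,\qquad\phi=\max\big(r|e-e'|,\sqrt{\delta\rho}\big),\]
and write $\phi/\rho\approx\delta^\kappa$ and $\delta/\phi\approx\delta^t$. The two arcs are within $\rho$ of each other. So $A_\rho$ is determined by $y$ and by $y'$, and hence, by independence, by $x$. In the same way, $x$ determines $e$ to accuracy $\phi/r$. Put $U=[x]_{\omega+\kappa}$ and
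\begin{gather*}
\gamma=b-J(A_\rho),\qquad\gamma_0=J(A_\phi)-J(A_\rho),\qquad\iota=I(y;y'|A_\rho),\\
\tau=H(U|y),\qquad\tau'=H(U|A_\phi).
\end{gather*}

\begin{lemma}\label{L:five}
The following inequalities hold.
\begin{enumerate}[(a)]
\item $\gamma\leq\beta+(t+\kappa)/3$.
\item $\gamma-\gamma_0\leq\beta+t/3-\kappa+\tau'$.
\item $t\leq\beta+\gamma-\iota$.
\item $\tau'\leq\gamma_0$ and $\tau'\leq2\iota$.
\item $H(A_\phi|x)\leq\gamma_0/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Proof of (a) and (b):} By \eqref{E:rule}, we have $J(A_\rho)\geq\omega+(1-t-\kappa)/3$. Likewise $J(A_\phi)+\tau'=J(A_\phi,U)\geq\omega+\kappa+(1-t)/3$.

\smallskip\textbf{Proof of (c):} Inversion at $x$ turns the circles into the lines $\mathbf k/2+\R e$ and $\mathbf k'/2+\R e'$. Hence the point of $A$ with parameter $u$, $|u|\la r$, is at distance $\approx|u\,\pi e+u^2\pi(\mathbf k-\mathbf k')/2|$ from $A'$. Here $\pi$ is the projection onto $e'^\perp$. This distance is $\la\delta$ only on $O(1)$ intervals of length $\la r\delta/\phi$. So $J(y,y')\geq\omega+t+\frac13$. On the other hand,
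\[J(y,y')-b=H(y'|y)-H(y'|x)=H(y'|A_\rho)-\iota-H(y'|x)=\gamma-\iota.\]

\smallskip
If $\kappa=0$, then $\tau'=H(A_\phi|x)=0$, and (d) and (e) are trivial. So assume $\kappa>0$. Then $\phi\ll\rho\approx r^2|\mathbf k-\mathbf k'|\la r^2$.

\smallskip\textbf{Proof of (d):} Near $x$, write both arcs as graphs over a common interval of length $\approx r$. Subtract the graph of a representative of $A_\rho$, divide by $\rho$, and rescale the interval to unit length. Keep one coordinate in which the second derivatives differ by $\approx1$. We obtain scalar functions $g_1$ and $g_2$, determined by $y$ and $y'$ respectively. They satisfy the hypotheses of Lemma~\ref{L:tan} with $n=2$ and $\eta=\phi/\rho$. Rounding the arcs is harmless, because $\delta/\rho\leq\eta^2$.

The functions $g_1'$ and $g_2'$ agree to within $\eta$ only on an interval of length $\approx\eta$. So $A_\phi$ and $A'_\phi$ together determine $U$. Consequently,
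\begin{gather*}
\tau'\leq I(x;A'_\phi|A_\phi)\leq H(A'_\phi|A_\rho)-H(A'_\phi|x)=\gamma_0,\\
\iota\geq I(y;A'_\phi|A_\phi)\geq I(y;U|A_\phi)=\tau'-\tau.
\end{gather*}
Given $y$ or $y'$, the box $B$ of Lemma~\ref{L:tan} and the ball $U$ determine each other. Thus $H(B|y)=H(B|y')=\tau$, and the lemma gives $H(B|A_\rho)\geq3\tau$. But $H(B|A_\rho)\leq H(B|y)+H(B|y')+\iota$. Hence $\iota\geq\tau$. Adding the two lower bounds for $\iota$ gives $2\iota\geq\tau'$.

\smallskip\textbf{Proof of (e):} We use the trilinear Kakeya inequality \cite{BCT,Gu}. Let $\mathbb T_0,\mathbb T_1,\mathbb T_2$ be families of unit tubes in $\R^3$ whose directions have determinant $\approx1$. The inequality says that the number of unit cubes meeting at least $n_j$ tubes of each $\mathbb T_j$ is $\la\prod_j(\#\mathbb T_j/n_j)^{1/2}$. In our notation, if three such tubes $T_j$ contain a point $L$, recorded to unit accuracy, then
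\begin{equation}\label{E:kak}
2H(L|c)\leq\sum_{j=0}^2I(L;T_j|c)\quad\text{for every }c.
\end{equation}

The plane of $A$ is the graph of affine functions $L^1,\dots,L^{d-1}$ over its standard part. The projection of $W$ to this standard plane is comparable to an $r\times r^2$ rectangle, which $A_\rho$ determines because $\rho\la r^2$. Norm the three-dimensional space of affine functions by the supremum on this rectangle. Given $A_\rho$, knowing $A_\phi$ is the same as knowing all the $L^i$ to accuracy $\phi$.

For $j=0,1,2$, the point $x_j$ determines the tangent segment of $A$ at $x_j$ of length $r$, up to an error $\phi$. So it determines a $\phi$-tube containing $L^i$. The direction of this tube is the affine function vanishing on the tangent line. On the plane of $A$, that function is $2-2x'\cdot x_j$, which equals $|x'-x_j|^2$ for $x'\in A$. The three directions are transversal, because
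\[\det\big(|x_j-x_l|^2\big)_{0\leq j,l\leq2}=2\prod_{j<l}|x_j-x_l|^2\approx r^6.\]
Apply \eqref{E:kak} to $L^i$ with $c=(A_\rho,L^1,\dots,L^{i-1})$, and sum over $i$. We get
\[2H(A_\phi|A_\rho)\leq\sum_{j=0}^2I(A_\phi;x_j|A_\rho)=3\gamma_0.\]
Since $H(A_\phi|x)=H(A_\phi|A_\rho)-\gamma_0$, this proves (e).
\end{proof}

We now conclude the proof of Proposition~\ref{P:main}. Adding three times (a) to (b) gives $4\gamma-\gamma_0\leq4\beta+\frac43t+\tau'$. By (c) and (d),
\[\tfrac83\gamma\leq\tfrac{16}3\beta+\gamma_0+\tfrac13\tau'\leq\tfrac{16}3\beta+\tfrac43\gamma_0,\]
that is, $\gamma\leq2\beta+\gamma_0/2$. Also, by independence over $y$,
\[I(y;x_1|x,A_\phi)\leq H(x_1|A_\phi)-H(x_1|y)=\gamma-\gamma_0.\]
Combining these with (e) and Lemma~\ref{L:inv}, we obtain
\begin{align*}
H(y|x)&\leq H(A_\phi|x)+I(y;x_1|x,A_\phi)+H(y|x,x_1)\\
&\leq\gamma-\tfrac12\gamma_0+d-2+3\omega+\beta\ \leq\ d-3+3b.
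\end{align*}
Now \eqref{E:goal} gives $\Gamma\leq0$, a contradiction. This completes the proof of Proposition~\ref{P:main}, and with it the proofs of Theorems~\ref{T:main} and \ref{T:meas}. \qed

\end{document}
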